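\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ptwo}{\mathcal{P}_2(\R^{2d})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kT}{\beta^{-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\scheme}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title{A short convergence proof for conservative-dissipative schemes\\
for a generalized Kramers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duong, Peletier and Zimmer introduced three time-discrete variational schemes
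for a generalized Kramers equation and showed that they converge. We give a
short, self-contained proof of their theorem, which treats the three schemes at
once and never differentiates a cost function. Up to a factor $1+O(h^2)$, each
cost is the same quadratic form in the deviation from a Hamiltonian step.
Comparing the minimizer with two competitors at distance $h^2$ then yields the
weak form of the equation. The forces only need to be Lipschitz continuous.
\end{abstract}

\section{Introduction}

\subsection{The Kramers equation}

This paper concerns the time discretization of the generalized
\emph{Kramers equation}
\begin{equation}\label{eq:K}
\partial_t\rho=-\dv_q\Bigl(\rho\,\frac pm\Bigr)+\dv_p(\rho\nabla V)
+\gamma\dv_p(\rho\nabla F)+\gamma\kT\Delta_p\rho .
\end{equation}
The unknown $\rho(t,q,p)$ is the law of a particle with position $q\in\R^d$ and
momentum $p\in\R^d$, which moves in a potential $V(q)$ and is coupled to a heat
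bath~\cite{Kra40}. The bath exerts a friction force $-\gamma\nabla F(p)$ and a
random force. The mass $m$, the friction parameter $\gamma$ and the inverse
temperature $\beta$ are positive constants.

The first two terms on the right of~\eqref{eq:K} are conservative. They
transport $\rho$ along the Hamiltonian vector field
\[
b(q,p):=\Bigl(\frac pm,\,-\nabla V(q)\Bigr).
\]
The last two terms are dissipative, and are driven by the free energy
\[
\A(\rho):=\int_{\R^{2d}}\bigl[F(p)\rho+\kT\rho\log\rho\bigr]\,dq\,dp .
\]

\subsection{The schemes of Duong, Peletier and Zimmer}

Jordan, Kinderlehrer and Otto~\cite{JKO98} approximated purely dissipative
Fokker--Planck equations by repeatedly minimizing the free energy plus a
transport cost. Huang~\cite{Hua00} adapted this method to the Kramers equation.
Duong, Peletier and Zimmer~\cite{DPZ14} then gave three schemes in which the
conservative forces are kept out of the driving functional. We recall them
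under their original names.

Write $x=(q,p)$ and $y=(q',p')$. Let $\Gamma(\mu,\rho)$ be the set of couplings
of two probability measures $\mu$ and $\rho$, and for a cost function $c$ put
\[
W_c(\mu,\rho):=\inf_{P\in\Gamma(\mu,\rho)}\int c(x,y)\,P(dx\,dy).
\]
Each scheme has a time step $h>0$ and starts from $\rho^h_0=\rho_0$.

\scheme{\textbf{Scheme 2a.} The state $\rho_k^h$ minimizes
$\frac1{2\gamma h}W_{\widetilde C_h}(\rho^h_{k-1},\rho)+\A(\rho)$, where
\[
\widetilde C_h(x,y):=h\inf\Bigl\{\int_0^h|m\ddot\xi+\nabla V(\xi)|^2dt:\
\xi\in H^2,\ (\xi,m\dot\xi)(0)=x,\ (\xi,m\dot\xi)(h)=y\Bigr\}.
\]}

\scheme{\textbf{Scheme 2b.} The state $\rho_k^h$ minimizes
$\frac1{2\gamma h}W_{\widehat C_h}(\rho^h_{k-1},\rho)+\A(\rho)$, where
\[
\widehat C_h(x,y):=|p'-p+h\nabla V(q)|^2
+12\Bigl|\frac mh(q'-q)-\frac{p'+p}2\Bigr|^2 .
\]}

\scheme{\textbf{Scheme 2c.} Put $\sigma_h:=\id-hb$ and
$\mu_k^h:=(\sigma_h^{-1})_\sharp\rho^h_{k-1}$. The state $\rho_k^h$ minimizes
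$\frac1{2\gamma h}W_{C_h}(\mu^h_k,\rho)+\A(\rho)$, where
\[
C_h(x,y):=|p'-p|^2+12\Bigl|\frac mh(q'-q)-\frac{p'-p}2\Bigr|^2
+2m(q'-q)\cdot(\nabla V(q')-\nabla V(q)).
\]}

The main theorem of~\cite{DPZ14} says that all three schemes converge to the
solution of~\eqref{eq:K} as $h\to0$.

\subsection{Earlier proofs}

The proof in~\cite{DPZ14} follows the pattern of~\cite{JKO98,Hua00}. Its length
has three sources.
\begin{enumerate}
\item The Euler--Lagrange equation contains the gradient of the cost. For
Scheme~2a, expanding this gradient takes a chain of estimates on a nonlinear
fourth-order boundary-value problem, and these use third derivatives of $V$.
Each scheme then produces its own remainder terms.
\item The bounds on the second moment and on the entropy depend on each other.
They are closed on a short time interval and then iterated.
\item Convergence at a fixed time comes from a separate equicontinuity estimate
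in the Wasserstein distance.
\end{enumerate}

The later proofs known to us also pass through the exact first variation of the
cost. This holds for the extension to equations of Kolmogorov type
in~\cite{DT18}, and for the abstract theorem of Adams, Duong and
dos~Reis~\cite{ADdR22a}, in which an expansion of the gradient of the cost is a
hypothesis. The first difficulty is absent when the cost is exactly quadratic.
That is the case in the work of Brigati, Carlier, Dolbeault and
Quattrocchi~\cite{BCDQ26}, who take $V=0$ and obtain strong convergence, also
for nonlinear diffusion. It is also the case in~\cite{ADdR22b,Par24}, where the
schemes are replaced by different splitting methods.

\subsection{The proof of this paper}

We keep Schemes 2a--c as they are, and use two observations.

\emph{The three costs are almost the same.} There is a Euclidean norm
$\|\cdot\|_h$ on $\R^{2d}$ such that each scheme has a cost of the form
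\begin{equation}\label{eq:idea}
c_h(x,y)=\bigl(1+O(h^2)\bigr)\,\|y-\Phi_h(x)\|_h^2,
\end{equation}
where $\Phi_h$ is one step of an integrator for $\dot x=b(x)$. For Scheme~2a
this follows from the triangle inequality in $L^2(0,h)$, without any
information about optimal curves.

\emph{Nothing more needs to be known about the costs.} The
relation~\eqref{eq:idea} cannot be differentiated, so we do not let the size
$s$ of the variation tend to zero. We stop at $s=\pm h^2$. The resulting error
is of the same order as the Taylor remainder which the passage to the weak
formulation produces in any case.

This removes the first difficulty. The second is removed by estimating the sum
of the free energy and the second moment, which grows by at most a factor
$1+Ch$ in each step. The third disappears because the approximate weak
formulation holds up to every time $t$. The space saved allows us to prove also
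that the schemes are well defined, that the weak solution is unique, and that it
is continuous in $L^1$. In~\cite{DPZ14} these facts are quoted or left to the
references.

\subsection{Further discussion}

Several ingredients come from earlier work.

\emph{The overall method.} Variations by push-forward, and compactness from
moment and entropy bounds, are due to~\cite{JKO98}. Multiplying the gradient of
the test function by a matrix adapted to the cost is the device
of~\cite{Hua00,DPZ14}.

\emph{The form of the cost.} For $V=0$, \eqref{eq:idea} is a known exact
identity; see~\cite{GW09,BCDQ26}. Delarue and Menozzi~\cite{DM10} compare the
action of a nonlinear control system, up to constant factors, with a rescaled
distance from the uncontrolled flow. Rankin and Wong~\cite{RW24} show, for
smooth costs, that the limit of a scheme depends only on the quadratic part of
the cost. Testing an almost-minimizer with a variation of well-chosen finite
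size is an old idea, familiar from Ekeland's principle~\cite{Eke74}. To our
knowledge it has not been combined with~\eqref{eq:idea} before.

\emph{Uniqueness.} Lemma~\ref{lem:unique} is the classical commutator argument
of Friedrichs~\cite{Fri44} and DiPerna and Lions~\cite{DL89}; see~\cite{LBL08}
for Fokker--Planck equations.

\subsection{Overview of the paper}

Section~\ref{sec:main} contains the statement of the theorem. We
prove~\eqref{eq:idea} in Section~\ref{sec:cost}, and from then on we do not
distinguish between the schemes. Sections~\ref{sec:EL} and~\ref{sec:apriori}
each analyse a single step, and Section~\ref{sec:proof} sums over the steps and
takes the limit.

\section{Assumptions and main result}\label{sec:main}

We assume only that
\begin{equation}\label{eq:ass}
V,F\in C^1(\R^d),\qquad F\ge0,\qquad
\nabla V\text{ and }\nabla F\text{ are globally Lipschitz continuous.}
\end{equation}
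In~\cite{DPZ14} it is assumed in addition that $F\in C^2$, and that $V\in C^3$
is uniformly convex with bounded third derivatives.

Let $\Ptwo$ be the set of probability densities on $\R^{2d}$ with
$M_2(\rho):=\int|x|^2\rho<\infty$. The minimizations in the schemes are over
this set. The elementary inequality
\begin{equation}\label{eq:slogs}
s\log s+|x|s+e^{-|x|}\ge0\qquad(s\ge0,\ x\in\R^{2d})
\end{equation}
shows that $\A$ is well defined on $\Ptwo$, with values in $(-\infty,\infty]$.
The generator of~\eqref{eq:K} is
\[
\cL\varphi:=b\cdot\nabla\varphi-\gamma\nabla F(p)\cdot\nabla_p\varphi
+\gamma\kT\Delta_p\varphi .
\]
We call $\rho\in L^1((0,T)\times\R^{2d})$ a \emph{weak solution on $(0,T)$}
with initial datum $\rho_0$ if
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int\rho\,(\partial_t\varphi+\cL\varphi)\,dx\,dt
=-\int\rho_0\,\varphi(0,\cdot)\,dx
\qquad\text{for all }\varphi\in C_c^\infty((-\infty,T)\times\R^{2d}).
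\end{equation}
No sign or moment condition is imposed on $\rho$. A \emph{weak solution} is a
function that is a weak solution on every $(0,T)$. (Since mass is conserved,
integrability can only be required on bounded time intervals.)

\begin{theorem}[{\cite[Theorem 2.3]{DPZ14}}]\label{thm:main}
Assume~\eqref{eq:ass}, let $\rho_0\in\Ptwo$ satisfy $\A(\rho_0)<\infty$, and
consider any of Schemes 2a--c. For all sufficiently small $h$, every step of
the scheme has exactly one minimizer. Put $\rho^h(t):=\rho_k^h$ for
$(k-1)h<t\le kh$. Equation~\eqref{eq:K} has exactly one weak solution $\rho$
with initial datum $\rho_0$, and as $h\to0$,
\begin{align}
\rho^h&\rightharpoonup\rho&&\text{weakly in }L^1((0,T)\times\R^{2d})
\text{ for every }T>0,\label{eq:conv1}\\
\rho^h(t)&\rightharpoonup\rho(t)&&\text{weakly in }L^1(\R^{2d})
\text{ for every }t>0.\label{eq:conv2}
\end{align}
Here $\rho(t)$ refers to a version of $\rho$ that is continuous from
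$[0,\infty)$ to $L^1(\R^{2d})$, and
\begin{equation}\label{eq:conv3}
\rho(t)\to\rho_0\quad\text{strongly in }L^1(\R^{2d})\text{ as }t\to0 .
\end{equation}
\end{theorem}

\begin{proof}[Outline of the proof]
Lemma~\ref{lem:cost} puts the schemes in a common form. Lemma~\ref{lem:EL}
shows that one step satisfies the weak equation up to an error, and
Lemma~\ref{lem:apriori} shows that these errors add up to $O(h)$.
Lemma~\ref{lem:unique} identifies the limit.
\end{proof}

Throughout, $0<h\le h_0\le1$, and $h_0$ is decreased finitely many times. Unless
we say otherwise, $h_0$ and the constants $C$ depend only on
$d,m,\gamma,\beta,V$ and $F$. We ignore physical dimensions in estimates.

\section{A common form of the three cost functions}\label{sec:cost}

For $z=(z_q,z_p)\in\R^{2d}$ define
\begin{equation}\label{eq:norm}
\|z\|_h^2:=|z_p|^2+12\Bigl|\frac mhz_q-\frac{z_p}2\Bigr|^2=z\cdot K_h^{-1}z,
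\qquad
K_h:=\begin{pmatrix}\frac{h^2}{3m^2}I&\frac h{2m}I\\[3pt]
\frac h{2m}I&I\end{pmatrix}.
\end{equation}
The first expression shows that
\begin{equation}\label{eq:normbound}
|z_q|\le\frac hm\|z\|_h\qquad\text{and}\qquad|z|\le C\|z\|_h .
\end{equation}

\begin{lemma}\label{lem:cost}
For each of Schemes 2a--c there are a continuous cost $c_h$ and a map
$\Phi_h=\id+hb_h$ of $\R^{2d}$ such that the $k$-th step consists in minimizing
$\frac1{2\gamma h}W_{c_h}(\rho_{k-1}^h,\rho)+\A(\rho)$, and such that
\begin{gather}
\Lip(b_h)\le C,\qquad|b_h(x)-b(x)|\le Ch(1+|x|),\label{eq:bh}\\
\bigl|c_h(x,y)-\|z\|_h^2\bigr|\le Ch^2\|z\|_h^2,
\qquad\text{where }z:=y-\Phi_h(x).\label{eq:ch}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Scheme 2a.} Take $c_h=\widetilde C_h$, and let $\Phi_t$ be the flow of the
Lipschitz field $b$. Then $b_h=\frac1h\int_0^hb\circ\Phi_t\,dt$. Gronwall's
lemma gives $\Lip(\Phi_t)\le C$ and $|\Phi_t(x)-x|\le Ct(1+|x|)$ for $t\le1$,
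and~\eqref{eq:bh} follows.

Let $\xi_0(t)$ be the position component of $\Phi_t(x)$, so that
$m\ddot\xi_0+\nabla V(\xi_0)=0$. The curves admissible for
$\widetilde C_h(x,y)$ are $\xi=\xi_0+u$, where $(u,m\dot u)$ equals $0$ at
$t=0$ and $z$ at $t=h$. With $\|\cdot\|_2$ the norm of $L^2(0,h)$, we have
$\|u\|_2\le h^2\|\ddot u\|_2$, and so
\begin{equation}\label{eq:triangle}
\Bigl|\,\|m\ddot\xi+\nabla V(\xi)\|_2-\|m\ddot u\|_2\Bigr|
\le\|\nabla V(\xi_0+u)-\nabla V(\xi_0)\|_2\le Ch^2\|m\ddot u\|_2 .
\end{equation}
In terms of $f=m\ddot u$, the conditions at $t=h$ read
\[
\int_0^hf\,dt=z_p,\qquad
\int_0^h\sqrt{12}\Bigl(\frac12-\frac th\Bigr)f\,dt
=\sqrt{12}\Bigl(\frac mhz_q-\frac{z_p}2\Bigr).
\]
The weights $1$ and $\sqrt{12}(\frac12-\frac th)$ are orthogonal in $L^2(0,h)$,
and both have squared norm $h$. Hence $h\min_u\|m\ddot u\|_2^2=\|z\|_h^2$, and
taking the infimum over $u$ in~\eqref{eq:triangle} gives~\eqref{eq:ch}.

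To see continuity, write $\xi$ as the cubic polynomial with boundary data
$(x,y)$ plus a function $w\in H^2_0$. For fixed $h$, the quantity
$\|m\ddot\xi+\nabla V(\xi)\|_2$ is Lipschitz in $(x,y)$, uniformly in $w$. So is
its infimum over $w$.

\emph{Scheme 2b.} Take $c_h=\widehat C_h$ and
$b_h(x)=b(x)-\bigl(\frac h{2m}\nabla V(q),0\bigr)$. Then~\eqref{eq:bh} holds,
and substitution in~\eqref{eq:norm} gives $c_h(x,y)=\|z\|_h^2$.

\emph{Scheme 2c.} If $h\Lip(b)\le\frac12$, then $\sigma_h=\id-hb$ is a
bijection, and $\Phi_h:=\sigma_h^{-1}$ is $2$-Lipschitz. We have
$b_h=b\circ\Phi_h$ and
$|\Phi_h(x)-x|\le2|x-\sigma_h(x)|=2h|b(x)|$, which gives~\eqref{eq:bh}. Put
$c_h(x,y):=C_h(\Phi_h(x),y)$. Since $\Phi_h$ is a homeomorphism,
$W_{C_h}(\mu_k^h,\rho)=W_{c_h}(\rho_{k-1}^h,\rho)$. Finally,
by~\eqref{eq:normbound},
\[
\bigl|c_h(x,y)-\|z\|_h^2\bigr|
=2m\bigl|z_q\cdot(\nabla V(q')-\nabla V(q'-z_q))\bigr|
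\le C|z_q|^2\le Ch^2\|z\|_h^2 .\qedhere
\]
\end{proof}

From now on $z$ always stands for $y-\Phi_h(x)$. We take $h_0$ so small that
$h\Lip(b_h)\le\frac12$ and $c_h\ge\frac12\|z\|_h^2$.

It is convenient to minimize over plans. For $\mu\in\Ptwo$, let $\Gamma(\mu)$ be
the union of the sets $\Gamma(\mu,\rho)$ over $\rho\in\Ptwo$. For
$P\in\Gamma(\mu,\rho)$ put
\[
J(P):=\frac1{2\gamma h}\int c_h\,dP+\A(\rho),\qquad
D(P):=\int\|z\|_h^2\,dP .
\]
If $P$ minimizes $J$ over $\Gamma(\mu)$, then its second marginal solves the
step of the scheme that starts from $\mu$.

\section{An approximate Euler--Lagrange equation}\label{sec:EL}

We first record how the free energy changes under a map close to the identity.

\begin{lemma}\label{lem:push}
Let $\rho\in\Ptwo$ satisfy $\A(\rho)<\infty$, and let
$v=(v_q,v_p)\colon\R^{2d}\to\R^{2d}$ satisfy $\Lip(v)\le\frac12$. Then
$\rho':=(\id+v)_\sharp\rho$ belongs to $\Ptwo$, and
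\[
\Bigl|\A(\rho')-\A(\rho)-\int\bigl(\nabla F\cdot v_p-\kT\dv v\bigr)\rho\Bigr|
\le C\Bigl(\int|v|^2\rho+\Lip(v)^2\Bigr).
\]
\end{lemma}

\begin{proof}
The map $\id+v$ is a bi-Lipschitz bijection. By the change-of-variables formula,
$\rho'\in\Ptwo$ and $\rho'(x+v(x))\det(I+\nabla v(x))=\rho(x)$ almost
everywhere. Therefore
\[
\A(\rho')-\A(\rho)
=\int\bigl[F(p+v_p)-F(p)-\kT\log\det(I+\nabla v)\bigr]\rho .
\]
Now use $F(p+v_p)-F(p)=\nabla F(p)\cdot v_p+O(|v|^2)$ and
$\log\det(I+\nabla v)=\dv v+O(\Lip(v)^2)$.
\end{proof}

\begin{lemma}\label{lem:EL}
Let $\mu\in\Ptwo$, let $P\in\Gamma(\mu,\rho)$ minimize $J$ over $\Gamma(\mu)$,
and suppose that $J(P)<\infty$. Let $\varphi\in C_c^\infty(\R^{2d})$. Then for
small $h$,
\begin{equation}\label{eq:EL}
\Bigl|\int\varphi\,(\rho-\mu)-h\int\rho\,\cL\varphi\Bigr|
\le C\bigl[D(P)+h^2(1+M_2(\mu))\bigr].
\end{equation}
The constant $C$ and the threshold for $h$ depend on $\varphi$ only through a
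bound on $\|\varphi\|_{C^2}$ and a ball containing the support of $\varphi$.
\end{lemma}

\begin{proof}
Put $\psi:=K_h\nabla\varphi$. It is bounded in $C^1$, uniformly in $h$, and
by~\eqref{eq:norm},
\[
\|z+s\psi(y)\|_h^2=\|z\|_h^2+2s\,z\cdot\nabla\varphi(y)
+s^2\,\nabla\varphi(y)\cdot K_h\nabla\varphi(y).
\]
Let $s=\pm h^2$. Applying~\eqref{eq:ch} at $(x,y+s\psi(y))$ and at $(x,y)$, we
find
\[
c_h(x,y+s\psi(y))-c_h(x,y)
\le2s\,z\cdot\nabla\varphi(y)+C\bigl(s^2+h^2\|z\|_h^2\bigr).
\]
Let $P_s$ be the image of $P$ under $(x,y)\mapsto(x,y+s\psi(y))$. For small $h$,
Lemma~\ref{lem:push} applies with $v=s\psi$. Thus $P_s\in\Gamma(\mu)$, and
\[
0\le\gamma h\bigl[J(P_s)-J(P)\bigr]
\le s\Bigl[\int z\cdot\nabla\varphi(y)\,dP
+\gamma h\int\bigl(\nabla F\cdot\psi_p-\kT\dv\psi\bigr)\rho\Bigr]
+C\bigl(h^4+h^2D(P)\bigr).
\]
Divide by $h^2$ and use both signs of $s$. The expression in the large brackets
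is then at most $C(h^2+D(P))$ in absolute value. By the form of $K_h$, we have
$\psi_p=\nabla_p\varphi+O(h)$ and $\dv\psi=\Delta_p\varphi+O(h)$, with errors
that vanish outside the support of $\varphi$. Hence
\begin{equation}\label{eq:diss}
\int z\cdot\nabla\varphi(y)\,dP
=\gamma h\int\bigl(\kT\Delta_p\varphi-\nabla F\cdot\nabla_p\varphi\bigr)\rho
+O\bigl(h^2+D(P)\bigr).
\end{equation}
This is the dissipative part of $\cL$.

The conservative part comes from $y-x=z+hb_h(x)$. By~\eqref{eq:normbound}
and~\eqref{eq:bh},
\[
|y-x|^2\le C\|z\|_h^2+Ch^2(1+|x|^2),\qquad
h|b_h(x)-b(y)|\le Ch^2(1+|x|)+Ch|y-x| .
\]
Since $h|y-x|\le h^2+|y-x|^2$, Taylor expansion of $\varphi$ at $y$ gives
\[
\varphi(y)-\varphi(x)=\bigl(z+hb(y)\bigr)\cdot\nabla\varphi(y)
+O\bigl(\|z\|_h^2+h^2(1+|x|^2)\bigr).
\]
Integrating against $P$ and inserting~\eqref{eq:diss} proves~\eqref{eq:EL}.
\end{proof}

\section{A priori estimate: one functional for moment and entropy}
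\label{sec:apriori}

Put $\G(\rho):=\A(\rho)+M_2(\rho)+C_0$. By~\eqref{eq:slogs}, the negative part
of $\rho\log\rho$ is at most $|x|\rho+e^{-|x|}$. Since also $F\ge0$ and
$\kT|x|\le\frac12|x|^2+C$, we can fix the constant $C_0$ so that
\begin{equation}\label{eq:G}
\G(\rho)\ge1+\frac12M_2(\rho)+\kT\int(\rho\log\rho)_+
\qquad\text{for all }\rho\in\Ptwo .
\end{equation}
The sublevel sets of $\G$ are therefore tight and uniformly integrable. By the
Dunford--Pettis theorem, they are relatively sequentially compact for the weak
topology of $L^1(\R^{2d})$.

\begin{lemma}\label{lem:apriori}
Let $\mu\in\Ptwo$ satisfy $\A(\mu)<\infty$. Then $J$ has a minimizer $P$ in
$\Gamma(\mu)$. Its second marginal $\rho$ is the only minimizer of
$\frac1{2\gamma h}W_{c_h}(\mu,\cdot)+\A$, and
\begin{equation}\label{eq:onestep}
\G(\rho)+\frac{D(P)}{8\gamma h}\le(1+Ch)\,\G(\mu).
\end{equation}
\end{lemma}

\begin{proof}
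The plan $P^*:=(\id,\Phi_h)_\sharp\mu$ has zero cost by~\eqref{eq:ch}. Let
$P\in\Gamma(\mu,\rho)$ be any element of $\Gamma(\mu)$ with $J(P)\le J(P^*)$.
Using $c_h\ge\frac12\|z\|_h^2$, and Lemma~\ref{lem:push} with $v=hb_h$, we get
\[
\A(\rho)+\frac{D(P)}{4\gamma h}\le\A\bigl((\Phi_h)_\sharp\mu\bigr)
\le\A(\mu)+Ch\bigl(1+M_2(\mu)\bigr).
\]
Next, \eqref{eq:normbound}, \eqref{eq:bh} and Young's inequality give, for
small $h$,
\[
|y|^2=|\Phi_h(x)+z|^2\le(1+Ch)|\Phi_h(x)|^2+\frac{\|z\|_h^2}{8\gamma h}
\le|x|^2+Ch(1+|x|^2)+\frac{\|z\|_h^2}{8\gamma h}.
\]
Integrate this against $P$ and add it to the previous inequality. In view
of~\eqref{eq:G}, this proves~\eqref{eq:onestep} for every such $P$.

Now take a minimizing sequence $P^j\in\Gamma(\mu,\rho^j)$ with
$J(P^j)\le J(P^*)$. By~\eqref{eq:onestep}, $\G(\rho^j)$ is bounded. Along a
subsequence, $\rho^j\rightharpoonup\rho\in\Ptwo$ in $L^1$, and
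$P^j\to P\in\Gamma(\mu,\rho)$ narrowly by Prokhorov's theorem. The transport
term of $J$ is lower semicontinuous, because $c_h$ is continuous and
nonnegative. By~\eqref{eq:slogs}, $\A(\rho)+\kT\int|x|\rho$ is, up to a
constant, the integral of a nonnegative convex function of $\rho$. It is
therefore weakly lower semicontinuous, by the lemmas of Fatou and Mazur.
Moreover $\int|x|\rho^j\to\int|x|\rho$, since the second moments are bounded.
So $P$ minimizes $J$. Uniqueness of $\rho$ holds because $W_{c_h}(\mu,\cdot)$ is
convex and $\A$ is strictly convex.
\end{proof}

By induction, the schemes are well defined. Let
$P_k^h\in\Gamma(\rho_{k-1}^h,\rho_k^h)$ be the plans given by the lemma.
Iterating~\eqref{eq:onestep} gives $\G(\rho_k^h)\le e^{Ckh}\G(\rho_0)$, and
summing it gives
\[
\frac1{8\gamma h}\sum_{k=1}^nD(P_k^h)
\le\G(\rho_0)+Ch\sum_{k=0}^{n-1}\G(\rho_k^h).
\]
For every $T>0$ there is therefore a constant $C_T$, depending also on
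$\rho_0$, such that
\begin{equation}\label{eq:bounds}
\max_{0\le k\le\lceil T/h\rceil}\G(\rho_k^h)\le C_T,\qquad
\sum_{k=1}^{\lceil T/h\rceil}D(P_k^h)\le C_T\,h .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need one standard fact about the equation itself.

\begin{lemma}\label{lem:unique}
There is at most one weak solution on $(0,T)$ with initial datum $\rho_0$. It
has a version that is continuous from $[0,T]$ to $L^1_{\mathrm{loc}}(\R^{2d})$,
with $\rho(0)=\rho_0$.
\end{lemma}

\begin{proof}
Write $\cL=B\cdot\nabla+\gamma\kT\Delta_p$, where $B$ is a Lipschitz vector
field, and let $\cL^*$ be the formal adjoint. Let $\eta_\e$ be a standard
mollifier on $\R^{2d}$. For $f\in L^1(\R^{2d})$ put
\[
r_\e f:=\dv\bigl(B(\eta_\e*f)\bigr)-\eta_\e*\dv(Bf)
=(\dv B)(\eta_\e*f)
+\int\nabla\eta_\e(\cdot-y)\cdot\bigl(B(\cdot)-B(y)\bigr)f(y)\,dy .
\]
The second expression shows that $\|r_\e f\|_1\le C\|f\|_1$, uniformly in $\e$.
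The first shows that $\|r_\e f\|_1\to0$ for $f\in C_c^\infty$. By density, the
same is true for all $f\in L^1$.

Let $\rho$ be a weak solution. Testing~\eqref{eq:weak} with
$\theta(t)\eta_\e(x-\cdot)$ shows that $\eta_\e*\rho$ has a version $\rho_\e$
that is continuous on $[0,T]\times\R^{2d}$, smooth in $x$, absolutely continuous
in $t$, and satisfies
\[
\partial_t\rho_\e=\cL^*\rho_\e+r_\e\rho,\qquad\rho_\e(0)=\eta_\e*\rho_0 .
\]
Let $\bar\rho$ be a second weak solution, possibly equal to $\rho$. Put
$w:=\rho_\e-\bar\rho_\delta$ and $r:=r_\e\rho-r_\delta\bar\rho$, so that
$\partial_tw=\cL^*w+r$. The convex function $j(s)=\sqrt{s^2+\lambda^2}$ has
$|j'|\le1$ and $|j(s)-sj'(s)|\le\lambda$, so the chain rule gives
\[
\partial_tj(w)\le\cL^*j(w)+|r|+\lambda|\dv B| .
\]
Fix a cutoff $\chi\in C_c^\infty(\R^{2d};[0,1])$ that equals $1$ on the unit
ball. Integrate against $\chi_R:=\chi(\cdot/R)$ and let $\lambda\to0$. Since $B$
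grows at most linearly, $|\cL\chi_R|\le C\mathbf 1_{\{|x|\ge R\}}$ for $R\ge1$.
As $w\in L^1((0,T)\times\R^{2d})$, letting $R\to\infty$ leaves
\[
\sup_{0\le t\le T}\|\rho_\e(t)-\bar\rho_\delta(t)\|_1
\le\|\eta_\e*\rho_0-\eta_\delta*\rho_0\|_1+\int_0^T\|r\|_1\,dt .
\]
The right-hand side tends to zero as $\e,\delta\to0$, by dominated convergence.
Hence $\rho=\bar\rho$, and $\rho_\e(t)$ converges in $L^1$ uniformly in
$t\in[0,T]$. The limit is the required version of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T>0$ and $\varphi\in C_c^\infty(\R\times\R^{2d})$. For $0<t\le T$ put
$n:=\lceil t/h\rceil$. Since $\rho^h$ is piecewise constant in time,
\[
\int\varphi(t)\rho^h(t)-\int\varphi(0)\rho_0
-\int_0^t\!\!\int\rho^h\,\partial_s\varphi
=\sum_{k=1}^n\int\varphi\bigl((k-1)h\bigr)\,(\rho_k^h-\rho_{k-1}^h).
\]
By Lemma~\ref{lem:EL} and~\eqref{eq:bounds}, the right-hand side equals
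$h\sum_{k=1}^n\int\rho_k^h\,\cL\varphi((k-1)h)+O(h)$, with a constant depending
on $\varphi$, $T$ and $\rho_0$. The function $\cL\varphi$ is bounded, and
Lipschitz in time uniformly in $x$. Hence
\begin{equation}\label{eq:consistency}
\int\varphi(t)\rho^h(t)=\int\varphi(0)\rho_0
+\int_0^t\!\!\int\rho^h\,(\partial_s\varphi+\cL\varphi)+O(h).
\end{equation}

By~\eqref{eq:G}, \eqref{eq:bounds} and the Dunford--Pettis theorem, every
sequence $h\to0$ has a subsequence along which $\rho^h$ converges weakly in
$L^1((0,T)\times\R^{2d})$. Taking $t=T$ in~\eqref{eq:consistency} shows that the
limit satisfies~\eqref{eq:weak}. By Lemma~\ref{lem:unique}, the limit does not
depend on the subsequence, and the limits for different $T$ are consistent. This
proves existence and uniqueness of the weak solution $\rho$,
and~\eqref{eq:conv1}. From now on $\rho$ is the continuous version given by that
lemma.

Next fix $t\in(0,T]$, and let $\varphi\in C_c^\infty(\R^{2d})$ be independent of
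time. Multiplying $\varphi$ by a function of time that equals $1$ on $[0,T]$, we
obtain from~\eqref{eq:consistency} and~\eqref{eq:conv1} that
\[
\lim_{h\to0}\int\varphi\,\rho^h(t)
=\int\varphi\,\rho_0+\int_0^t\!\!\int\rho\,\cL\varphi=\int\varphi\,\rho(t).
\]
The last equality holds for almost every $t$ by~\eqref{eq:weak}, and so for
every $t$ by continuity. The densities $\rho^h(t)$ lie in a sublevel set of
$\G$, and we have just shown that $\rho(t)$ is their only possible weak limit
point in $L^1$. This proves~\eqref{eq:conv2}.

In particular, every $\rho(t)$ is a probability density. Probability densities
that converge in $L^1_{\mathrm{loc}}$ to a probability density also converge in
$L^1$. Hence $t\mapsto\rho(t)$ is continuous in $L^1(\R^{2d})$, and
$\rho(0)=\rho_0$ gives~\eqref{eq:conv3}.
\end{proof}

\end{document}
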